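\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb}
\usepackage[round]{natbib}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newenvironment{pf}{\noindent Proof:\ }{\hfill$\Box$\par\medskip}

\newcommand{\calA}{\mathcal{A}}
\newcommand{\calF}{\mathcal{F}}
\newcommand{\At}{\mathit{At}}
\newcommand{\lla}{\leftarrow}
\newcommand{\n}{\mathit{not}\;}
\newcommand{\vph}{\varphi}

\title{A Short Proof of the Trichotomy Theorem\\ for Disjunctive Logic Programs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Truszczy\'nski proved that, for every class of disjunctive logic programs
defined by bounds on the arities of rules, the existence of an answer set is
in P, NP-complete or $\Sigma_2^P$-complete, and he determined which case
applies to each class. We give a short proof of the full classification.
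All lower bounds come from one negation-free program and one graph. The
program yields NP-hardness when one of its atoms is forbidden and, after
saturation, $\Sigma_2^P$-hardness when that atom is required. The graph covers
the remaining classes. From complexity theory we use only textbook facts about
Boolean formulas. We also show in a few lines that every such class has a
finite description.
\end{abstract}

\section{Introduction}

Deciding whether a propositional disjunctive program has an answer set (the
\emph{EAS problem}) is $\Sigma_2^P$-complete \citep{eg95}, and it is
NP-complete for programs without disjunction \citep{mt91}. \citet{tru11} placed
both facts in a single classification. He considered all classes obtained by
bounding the numbers of atoms in the head, the positive body and the negative
body of a rule. His main theorem gives seven conditions on these bounds that
determine whether the EAS problem is in P, NP-complete or
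$\Sigma_2^P$-complete. It is a counterpart of the dichotomy theorem of
\citet{sch78}, and one of the classes it singles out was later studied by
\citet{ftw15}.

In this paper we give a simpler proof of that theorem. In the original proof,
the only one we know of, most of the work lies in the lower bounds. Eight sets
of arities are shown to be hard, and a case analysis shows that the list is
exhaustive. The six NP-hard sets are treated by means of four restricted
satisfiability problems, a further reduction that reasons about minimal models,
and a cited proof for normal programs. The two $\Sigma_2^P$-hard sets are
treated by modifying the reduction of Eiter and Gottlob, with the details
omitted.

We replace this with three observations. First, no list of hard sets is needed.
Each of the seven conditions, when it fails, makes one kind of rule available,
and the reductions can be assembled from those rules directly. Second, the
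program that gives NP-hardness without negation also gives
$\Sigma_2^P$-hardness. It can be saturated as it stands, provided that each
clause is written as a rule with a universally quantified literal in its head.
Thus, long bodies never arise and need not be simulated. Third, the remaining
cases, with or without disjunction, follow from one fixpoint condition on a
graph. We assume no hardness result about logic programs, and we do not use
Schaefer's theorem.

The individual devices are not new. Our upper bounds are those of
\citet{tru11}, condensed. The encoding of clauses by complementary atoms and an
error atom $f$ appears in the same paper, in a lemma described there as largely
folklore, and so does the idea of testing a clause by requiring an atom.
Saturation is due to \citet{eg95}. Our graph is an instance of the problem of
extending a set to a minimal vertex cover, which is known to be NP-hard
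\citep[see][]{cfk18}. Its two encodings are related by the shift of
disjunctions into bodies \citep{bed94}, and the normal one is a variant of a
standard encoding of satisfiability \citep[see, e.g.,][]{gs14}. What we
contribute is the way these devices are combined.

\section{Preliminaries}

A \emph{program} is a finite set of \emph{rules}
\[
a_1|\ldots|a_k\lla b_1,\ldots,b_m,\n c_1,\ldots,\n c_n
\]
over propositional atoms, where $k,m,n\geq 0$. This rule has \emph{arity}
$[k,m,n]$. It is a \emph{constraint} if $k=0$ and is \emph{proper} otherwise.
We write $\At(P)$ for the set of atoms of a program $P$, and $\overline{P}$ for
the set of its proper rules. A program is \emph{positive} if $\mathit{not}$
does not occur in it. We identify a rule of a positive program with the clause
$a_1\vee\ldots\vee a_k\vee\neg b_1\vee\ldots\vee\neg b_m$, and an
interpretation with the set of atoms it makes true.

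The \emph{reduct} $P^M$ consists of the rules
$a_1|\ldots|a_k\lla b_1,\ldots,b_m$ obtained from those rules of $P$ in which
no $c_i$ belongs to $M$. A set $M$ is an \emph{answer set} of $P$ if it is a
minimal model of $P^M$ \citep{gl91}. Answer sets are contained in $\At(P)$. The
answer sets of a positive program are its minimal models. As programs are
finite, \emph{a positive program has an answer set if and only if it has a
model}.

We use the notation of \citet{tru11}. Let $\calA$ be the set of triples
$\alpha=[\alpha_1,\alpha_2,\alpha_3]$ over $\{0,1,\ldots\}\cup\{\infty\}$. We
write $\alpha\preceq\beta$ if $\alpha_i\leq\beta_i$ for $i=1,2,3$, and
$\alpha_1=0$ implies $\beta_1=0$. A set $\Delta\subseteq\calA$ \emph{admits}
$\alpha$ if $\alpha\preceq\beta$ for some $\beta\in\Delta$, and
$\Delta\preceq\Theta$ means that $\Theta$ admits every element of $\Delta$. The
class $\calF(\Delta)$ consists of the programs all of whose rules have arities
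admitted by $\Delta$. Atoms may repeat within a rule. Nothing depends on this,
since deleting repetitions from a head or a body keeps a program in
$\calF(\Delta)$.

A \emph{3CNF formula} is a conjunction of clauses of three, not necessarily
distinct, literals. We rely on the following standard facts.
\begin{enumerate}
\item[F1.] Satisfiability is in P for Horn formulas (at most one positive
literal per clause), dual Horn formulas (at most one negative literal) and 2CNF
formulas (at most two literals). A satisfiable Horn formula has a least model,
computable in polynomial time \citep{dg84,apt79}.
\item[F2.] Satisfiability of 3CNF formulas is NP-complete \citep{cook71}.
\item[F3.] Given a 3CNF formula $\vph$ and a partition of its variables into
$X$ and $Y$, it is $\Sigma_2^P$-complete to decide whether
$\exists X\forall Y\neg\vph$ is true, that is, whether some assignment to $X$
has no extension that satisfies $\vph$ \citep{sto76,wra76}.
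\end{enumerate}

\section{The Case of Finite $\Delta$}
\label{finite}

Let $\Delta\subseteq\calA$ be finite, so that membership in $\calF(\Delta)$ can
be tested in polynomial time. The classification is stated in terms of the
following conditions.
\[
\begin{array}{ll@{\qquad}ll}
\text{(A1)} & \Delta\preceq\{[\infty,\infty,0],[0,0,0]\} &
\text{(B1)} & \Delta\preceq\{[1,\infty,\infty],[0,\infty,\infty]\}\\[2pt]
\text{(A2)} & \Delta\preceq\{[1,\infty,0],[0,\infty,\infty]\} &
\text{(B2)} & \Delta\preceq\{[\infty,1,\infty],[0,\infty,\infty]\}\\[2pt]
\text{(A3)} & \Delta\preceq\{[\infty,1,0],[0,1,0]\} &
\text{(B3)} & \Delta\preceq\{[\infty,\infty,0],[0,\infty,0]\}\\[2pt]
\text{(A4)} & \Delta\preceq\{[i,j,0] : i+j\leq 2\} & &
\end{array}
\]
We begin with the upper bounds.

\begin{lemma}
\label{upper}
The EAS problem for $\calF(\Delta)$ is in $\Sigma_2^P$. It is in $\mathrm{NP}$
if one of (B1)--(B3) holds, and in $\mathrm{P}$ if one of (A1)--(A4) holds.
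\end{lemma}
\begin{pf}
Let $P\in\calF(\Delta)$. If $P$ is positive, we only have to decide whether it
has a model. This settles (B3), (A3) ($P$ is dual Horn), (A4) ($P$ is 2CNF) and
(A1) ($\At(P)$ is a model unless $P$ contains the empty rule).

In general, a constraint of $P^M$ that holds in $M$ holds in all subsets of
$M$. Thus, $M$ is an answer set if and only if it is a model of $P^M$ and a
minimal model of $\overline{P}^M$. Under (A2), $\overline{P}^M=\overline{P}$ is
a satisfiable Horn formula, and its least model is the only candidate to test.
In the remaining cases we guess $M\subseteq\At(P)$, check that it is a model of
$P^M$, and check for each $a\in M$ that
\[
\overline{P}^M\cup\{\neg a\}\cup\{\neg b : b\in\At(P)\setminus M\}
\]
is unsatisfiable. An NP oracle can always make these checks. No oracle is
needed under (B1) or (B2), where the formula is Horn or dual Horn,
respectively.
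\end{pf}

We turn to the lower bounds. If a condition $\Delta\preceq\Theta$ fails, some
$\alpha\in\Delta$ is not admitted by $\Theta$. The table below, read off from
the definition of $\preceq$, shows what this provides. The starred rows assume
that (B3) holds, so that $\alpha_3=0$.
\[
\begin{array}{l@{\qquad}l@{\qquad}l}
\text{failed condition} & \text{property of }\alpha & \Delta\text{ admits}\\ \hline
\text{(A1)}^* & \alpha_1=0,\ \alpha_2\geq 1 & [0,1,0]\\
\text{(A2)}   & \alpha_1\geq 2,\text{ or }\alpha_1,\alpha_3\geq 1 & [2,0,0]\text{ or }[1,0,1]\\
\text{(A3)}^* & \alpha_2\geq 2 & [1,2,0]\text{ or }[0,2,0]\\
\text{(A4)}^* & \alpha_1+\alpha_2\geq 3 & [k,3-k,0]\text{ for }k=\min(\alpha_1,3)\\
\text{(B1)}   & \alpha_1\geq 2 & [2,0,0]\\
\text{(B2)}   & \alpha_1\geq 1,\ \alpha_2\geq 2 & [1,2,0]\\
\text{(B3)}   & \alpha_3\geq 1 & [0,0,1]\text{ or }[1,0,1]
\end{array}
\]
The last row allows us to require atoms.

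\begin{lemma}
\label{require}
Suppose that (B3) fails. From $P\in\calF(\Delta)$ and a finite set $R$ of atoms
one can compute in polynomial time a program in $\calF(\Delta)$ whose answer
sets are the answer sets of $P$ that include $R$.
\end{lemma}
\begin{pf}
For each $a\in R$, add $\lla\n a$ or $a\lla\n a$, choosing a rule whose arity
is admitted. If $R\subseteq M$, the added rules vanish from the reduct. If
$a\in R\setminus M$, the reduct contains the empty rule or the fact $a\lla$,
and $M$ satisfies neither.
\end{pf}

All our reductions start from a 3CNF formula $\vph$ and clearly run in
polynomial time. We regard the two literals $v,\bar v$ of each variable of
$\vph$ as \emph{atoms}, and set $\bar{\bar v}=v$. An \emph{assignment} to a set
of variables is then a set consisting of exactly one literal of each of them.
We consider only interpretations made of the atoms that a construction
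introduces.

Let $f$ be a new atom. For $0\leq k\leq 3$, let $Q_k$ be the positive program
with the rules
\begin{align}
v\,|\,\bar v &\lla && \text{for each variable $v$,}\label{guess}\\
f &\lla v,\bar v && \text{for each variable $v$,}\label{flag}\\
a_1|\ldots|a_k &\lla \bar a_{k+1},\ldots,\bar a_3
  && \text{for each clause $a_1\vee a_2\vee a_3$ of $\vph$.}\label{clause}
\end{align}
For a set that omits $f$, rules (\ref{guess}) and (\ref{flag}) say that it is
an assignment. An assignment violates (\ref{clause}) exactly when it contains
none of $a_1,a_2,a_3$. Hence, for every $k$,
\begin{equation}
\label{key}
\text{the models of $Q_k$ that omit $f$ are exactly the assignments satisfying $\vph$.}
\end{equation}
In the next two lemmas we first forbid $f$ and then require it.

\begin{lemma}
\label{positive}
If (B3) holds and (A1)--(A4) all fail, then the EAS problem for $\calF(\Delta)$
is $\mathrm{NP}$-hard.
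\end{lemma}
\begin{pf}
By (B3), $[1,0,1]$ is not admitted. So the first four rows of the table
provide, in order, the constraint $\lla f$, the rules (\ref{guess}), the rules
(\ref{flag}) or the constraints $\lla v,\bar v$, and the rules (\ref{clause})
for some $k$. In the presence of $\lla f$, the two alternatives for
(\ref{flag}) are equivalent. By (\ref{key}), the resulting positive program has
a model, and hence an answer set, if and only if $\vph$ is satisfiable.
\end{pf}

\begin{lemma}
\label{sigma}
If (B1)--(B3) all fail, then the EAS problem for $\calF(\Delta)$ is
$\Sigma_2^P$-hard.
\end{lemma}
\begin{pf}
Take an instance $\exists X\forall Y\neg\vph$ of F3 and delete the tautological
clauses of $\vph$. If a remaining clause has all its variables in $X$, then an
assignment to $X$ falsifies it. The instance is then true, and we output the
empty program. So we may assume that the first literal of every clause is a
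literal over $Y$.

Let $S=\{f\}\cup\{y,\bar y : y\in Y\}$ and
\[
P=Q_1\cup\{y\lla f : y\in Y\}\cup\{\bar y\lla f : y\in Y\}.
\]
As $\Delta$ admits $[2,0,0]$ and $[1,2,0]$, we have $P\in\calF(\Delta)$. By
Lemma~\ref{require}, it suffices to show that the instance is true if and only
if some minimal model of $P$ contains $f$.

For each assignment $\sigma$ to $X$, the set $\sigma\cup S$ meets the head of
every rule, and so it is a model. Every model containing $f$ includes such a
set, by (\ref{guess}) and the added rules. Thus, a minimal model containing $f$
must be one of the sets $\sigma\cup S$.

A model $N\subsetneq\sigma\cup S$ includes $\sigma$, by (\ref{guess}). It omits
$f$, for otherwise it would include $S$ as well. By (\ref{key}), $N$ is an
extension of $\sigma$ that satisfies $\vph$. Conversely, every such extension
omits $f$, and so by (\ref{key}) it is a model of $P$ properly contained in
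$\sigma\cup S$. Hence $\sigma\cup S$ is minimal if and only if $\sigma$ has no
extension that satisfies $\vph$.
\end{pf}

The last lower bound uses a graph.

\begin{lemma}
\label{graph}
If (A2) and (B3) both fail, then the EAS problem for $\calF(\Delta)$ is
$\mathrm{NP}$-hard.
\end{lemma}
\begin{pf}
Let $C$ be the set of clauses of $\vph$, regarded as new atoms. Form a graph on
the literals and the clauses by joining each $v$ to $\bar v$, and each clause
$a_1\vee a_2\vee a_3$ to $\bar a_1$, $\bar a_2$ and $\bar a_3$. If $\Delta$
admits $[2,0,0]$, let $P$ consist of the rules $u\,|\,w\lla$, one for each edge
$\{u,w\}$. Otherwise $\Delta$ admits $[1,0,1]$, and we represent each edge by
the two rules $u\lla\n w$ and $w\lla\n u$. Either way $P\in\calF(\Delta)$, and
$M$ is an answer set of $P$ if and only if, for every vertex $u$,
\begin{equation}
\label{fix}
u\in M\iff u\text{ has a neighbor outside }M.
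\end{equation}
Indeed, for the second program the reduct consists of the facts $u\lla$ for
which the right-hand side holds. For the first, ``$\Leftarrow$'' says that $M$
is a model, and ``$\Rightarrow$'' then says that no single atom can be removed
from it. That is minimality, because here supersets of models are models.

Now let $C\subseteq M$. At a literal $a$, condition (\ref{fix}) reads
$a\in M\iff\bar a\notin M$. At a clause, it says that $\bar a\notin M$ for some
literal $a$ of that clause. Together, these conditions say precisely that
$M\setminus C$ is an assignment satisfying $\vph$. Lemma~\ref{require} with
$R=C$ completes the reduction.
\end{pf}

The trichotomy now follows.

\begin{theorem}[\citealp{tru11}]
\label{main}
Let $\Delta\subseteq\calA$ be finite.
\begin{enumerate}
\item[(A)] If one of (A1)--(A4) holds, the EAS problem for $\calF(\Delta)$ is
in $\mathrm{P}$.
\item[(B)] If none of them holds but one of (B1)--(B3) does, the problem is
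$\mathrm{NP}$-complete.
\item[(C)] In all other cases, the problem is $\Sigma_2^P$-complete.
\end{enumerate}
\end{theorem}
\begin{pf}
Lemma~\ref{upper} gives all upper bounds. Hardness in (B) follows from
Lemma~\ref{positive} if (B3) holds, and from Lemma~\ref{graph} if it fails.
Hardness in (C) is Lemma~\ref{sigma}.
\end{pf}

\section{The Case of Infinite $\Delta$}

\citet{tru11} also showed, by studying limits of monotone sequences in $\calA$,
that infinite sets $\Delta$ define no further classes. This result is not
needed for Theorem~\ref{main}, but it too has a short proof. We use the lemma
of \citet{dic13}: every subset of $\mathbb{N}^3$ has finitely many minimal
elements in the componentwise order.

\begin{theorem}[\citealp{tru11}]
\label{infinite}
Every class $\calF(\Delta)$, where $\Delta\subseteq\calA$, equals
$\calF(\Delta')$ for some finite antichain $\Delta'$ in
$\langle\calA,\preceq\rangle$.
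\end{theorem}
\begin{pf}
Call an arity (a triple without $\infty$) \emph{excluded} if $\Delta$ does not
admit it. By Dickson's lemma, applied separately to arities of constraints and
of proper rules, there are finitely many $\preceq$-minimal excluded arities.
Let $t\geq 1$ be an upper bound on their entries. For an arity $\gamma$, let
$\gamma^+$ result from replacing every entry that is at least $t$ by $\infty$.
The set
\[
\Delta'=\{\gamma^+ : \gamma\text{ is an arity admitted by }\Delta\}
\]
is finite, and it admits every arity that $\Delta$ does. If it admitted an
excluded arity, it would admit a minimal one, say $\mu\preceq\gamma^+$ with
$\gamma$ admitted by $\Delta$. The entries of $\mu$ are at most $t$, so
$\mu\preceq\gamma$, a contradiction. Hence $\calF(\Delta')=\calF(\Delta)$.
Keeping only the maximal elements of $\Delta'$ gives an antichain.
\end{pf}

In Section~\ref{finite}, finiteness served only to make membership in
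$\calF(\Delta)$ decidable in polynomial time. By Theorem~\ref{infinite} that is
always so. Therefore, Theorem~\ref{main} holds as stated for infinite $\Delta$,
too.

\section{Discussion}

The proof assigns a role to each condition. Without negation, the failures of
(A1)--(A4) supply the four kinds of rules in one encoding of satisfiability.
The failures of (B1)--(B3) supply disjunction, conjunction and the means to
require an atom, and these lift the same encoding to the second level of the
polynomial hierarchy. Once atoms can be required, the binary choice supplied by
the failure of (A2) is already enough for NP-hardness.

Lemma~\ref{sigma} requires a single atom, whereas Lemma~\ref{graph} requires
many. For programs in $\calF(\{[2,0,0]\})$ a single required atom would give a
problem in P. Indeed, treating $b\,|\,b\lla$ as a fact, an atom $a$ lies in a
minimal model of such a program $P$ if and only if $a$ is a fact, or $P$ has a
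rule $a\,|\,b\lla$ in which $b$ is not a fact. (In the latter case, take a
minimal model inside $\At(P)\setminus\{b\}$. If neither case applies, $a$ can
be removed from any model.) The treatment of skeptical reasoning in the arXiv
version of \citet{tru11} takes this problem to be NP-hard, and so needs a
correction for that class. The EAS trichotomy is unaffected. We have not
reproved that paper's separate classifications for credulous and skeptical
reasoning or for supported models.

\end{document}
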